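\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sm}{\wedge}

\begin{document}

\title[The chromatic Smith theorem and the Gysin sequence]{A proof of the chromatic Smith theorem \\ by the Gysin sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The chromatic Smith theorem of Barthel, Hausmann, Naumann, Nikolaus, Noel, and Stapleton states that passing to the fixed points of an abelian $p$--group of rank $r$ turns a finite $K(n)$--acyclic space into a $K(n-r)$--acyclic one.

We prove this using obstruction theory, the Gysin sequence, and the fact that one power series divides no power of another. Neither Morava $E$--theory nor the cohomology ring of a finite group is needed. For $n>r$ the method extends to all finite dimensional complexes, which answers a question of Balderrama and Kuhn.
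\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime, $K(n)$ is Morava $K$--theory at $p$, with $K(0)$ rational homology, and $G$--spaces are $G$--CW complexes. Following \cite{BK}, we call a $G$--space \emph{finite} if, after $p$--localization, it is an equivariant homotopy retract of a finite $G$--CW complex. A space $X$ is \emph{$K(n)$--acyclic} if $X \to pt$ is a $K(n)_*$--isomorphism. No base point is assumed, and the empty space is not acyclic.

Our subject is the following theorem of \cite{six}, in the unbased form given in \cite[Thm.~1.1]{BK}.

\begin{thm} \label{main}
Suppose that $A$ is a finite abelian $p$--group of rank $r \leq n$. If a finite $A$--space $X$ is $K(n)$--acyclic, then $X^A$ is $K(n-r)$--acyclic.
\end{thm}

The model for this is P.~A.~Smith's theorem \cite{Smith} that the fixed points of a $p$--group inherit mod $p$ acyclicity. The original proof was simplified by Kuhn \cite{Kuhn}, and again by Balderrama and Kuhn \cite{BK}. Their argument, the most elementary that we know of, computes the Morava $E$--cohomology of a cyclic group, inverts an Euler class, and identifies the chromatic height of the resulting theory.

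The purpose of this note is to show that these three steps can be omitted. It is enough to treat $A = C_{p^k}$. If $X$ is acyclic, then the Gysin sequence shows that $[p^k](y)$ divides a power of $[p^{k-1}](y)$, once coefficients are taken in the cohomology of $X^A$. If $X^A$ is not $K(n-1)$--acyclic, then those coefficients can be specialized to a principal ideal domain. There the divisibility is ruled out by the leading terms of the $p$--series. Beyond textbook material, we quote only two nonequivariant results about $BP$, due to Ravenel and to Landweber.

The divisibility does not require $X$ to have finitely many cells. With some additional work, this gives a positive answer to \cite[Question 4.1]{BK} when $n>r$.

\begin{thm} \label{fd}
Suppose that $A$ is a finite abelian $p$--group of rank $r < n$. If a finite dimensional $A$--CW complex $X$ is $K(n)$--acyclic, then $X^A$ is $K(n-r)$--acyclic.
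\end{thm}

The strict inequality is needed: as observed in \cite[\S4.3]{BK}, a rationalized circle with trivial action is a counterexample when $n=r \geq 1$.

Section \ref{background} contains the background and the divisibility result. The proof of Theorem \ref{main} is complete at the end of \S\ref{main proof}, and Theorem \ref{fd} is proved in \S\ref{fd proof}. Section \ref{remarks} compares our argument with earlier ones and records the sources of its ideas.

\section{Background material and a divisibility result} \label{background}

\subsection{Reduction to based actions of cyclic groups} \label{reduction}

Call a $G$--map a \emph{$p$--equivalence} if it is a $\Z_{(p)}$--homology isomorphism on the fixed points of every subgroup. Localization maps are examples. We call a \emph{based} $G$--space finite if it can be reached from a finite based $G$--CW complex by $p$--equivalences, in either direction, and by passing to equivariant homotopy retracts. Such a space has finitely generated total $\Z_{(p)}$--homology, so its $p$--local suspension spectrum is finite.

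Let $SX$ be the unreduced suspension of $X$, that is, the cofiber of $X_+ \to S^0$. It is based, it is finite or finite dimensional if $X$ is, and it is $K(m)$--acyclic exactly when $X$ is. Since $(SX)^A = S(X^A)$, we may assume in both theorems that $X$ is based. If $A = C \times A'$, then $X^C$ is again a finite, or finite dimensional, $A'$--space, and $X^A = (X^C)^{A'}$. By induction on $r$, we may therefore assume that $A$ is a cyclic group
$$ C = C_{p^k} \subset U(1), \qquad k \geq 1,$$
and that $n \geq 1$.

\subsection{$BP$ and finite spectra}

Write $BP^* = BP_{-*} = \Z_{(p)}[v_1,v_2,\dots]$, and put $v_0 = p$ and $I_j = (v_0,\dots,v_{j-1})$, with $I_0=0$. Let $y \in BP^2(BU(1))$ be the Euler class of the universal line bundle $L$. The Euler class of $L^{\otimes m}$ is the $m$--series $[m](y)$, and
\begin{equation} \label{p series}
[p](y) \equiv v_jy^{p^j} \mod (I_j, y^{p^j+1}) \qquad \text{for all } j \geq 0.
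\end{equation}
Here are the two results that we quote.

\begin{thm}[{\cite[Thms.~2.1 and 2.11]{Ravenel}}] \label{ravenel}
A spectrum $Y$ satisfies $v_m^{-1}BP_*(Y) = 0$ if and only if $K(j)_*(Y)=0$ for $0 \leq j \leq m$. For a finite $p$--local spectrum, this is equivalent to $K(m)_*(Y)=0$.
\end{thm}

\begin{thm}[\cite{Landweber}] \label{landweber}
A $BP_*BP$--comodule that is finitely presented over $BP_*$, such as the $BP$--homology of a finite $p$--local spectrum, has a finite filtration in which each quotient is a suspension of some $BP_*/I_j$ with $0 \leq j < \infty$.
\end{thm}

Let $R$ be the ungraded quotient ring of $BP^*$ obtained by setting $v_n = 1$, and $v_i = 0$ for all $i \neq n-1,n$. Let $v \in R$ be the image of $v_{n-1}$. Thus
$$ R = \F_p[v] \ \text{ if } n \geq 2, \qquad\qquad R = \Z_{(p)} \text{ and } v=p \ \text{ if } n=1.$$
In both cases $R$ is a principal ideal domain and $R/(v) = \F_p$. We regard a graded module as the direct sum of its homogeneous parts, and maps to $R$ ignore the grading.

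\begin{lem} \label{detect}
Let $Y$ be a finite $p$--local spectrum, and let $E = v_n^{-1}BP$.

\noindent{\bf (a)} If $K(n)_*(Y) = 0$, then $E^*(Y) = 0$.

\noindent{\bf (b)} If $K(n-1)_*(Y) \neq 0$, then there is a nonzero $BP^*$--linear map $E^*(Y) \to R$.
\end{lem}

\begin{proof}
Put $M = BP^*(Y)$, so that $E^*(Y) = v_n^{-1}M$. Then $M$ is the $BP$--homology of the dual spectrum $Y^\vee$, which is $K(m)$--acyclic exactly when $Y$ is. So (a) follows from Theorem \ref{ravenel}.

In (b), the same theorem gives $v_{n-1}^{-1}M \neq 0$. Hence one of the quotients $BP^*/I_j$ in Theorem \ref{landweber} has $j \leq n-1$. This $I_j$ lies in the prime ideal $\mathfrak p = \ker(BP^* \to R)$, so $M_{\mathfrak p} \neq 0$. By Nakayama's lemma, the finitely generated $R$--module $M/\mathfrak pM$ has positive rank, and so it maps onto $R$. The resulting map $M \to R$ extends to $v_n^{-1}M$, since $v_n$ acts on $R$ as the identity.
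\end{proof}

\subsection{Divisibility}

\begin{prop} \label{divisibility}
Let $X$ be a based $C$--space that is finite or finite dimensional. Let $E$ be a $BP$--module spectrum with $\widetilde E^*(X) = 0$, and put $M = \widetilde E^*(X^C)$. Then there is an $N$ such that
$$ [p^{k-1}](y)^N \, x \ \in \ [p^k](y) \, M[[y]] \qquad \text{for all } x \in M.$$
\end{prop}

\begin{proof}
Write $F = X^C$ and $X_{hC} = EC_+ \sm_C X$, and let $e \in BP^2(BC)$ be the restriction of $[p^{k-1}](y)$. We may take $x$ to be homogeneous. We first show, without using acyclicity, that there is an $N$ with the following property.
\begin{equation} \label{extends}
\text{Every class } e^N \times x \in \widetilde E^*(BC_+ \sm F) \text{ extends over } X_{hC}.
\end{equation}
By naturality, and because $E$ is $p$--local, this property passes to retracts and is invariant under $p$--equivalences. So we may assume that $\dim X \leq 2N$ for some $N \geq 1$.

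Let $V = \C^N$, with $z \in C$ acting as multiplication by $z^{p^{k-1}}$. The cells of $X$ outside $F$ have the form $C/H \times D^j$ with $H \neq C$ and $j \leq 2N$. Such an $H$ acts trivially on $V$, so $(S^V \sm F)^H = \Sigma^{2N}F$ is $(2N-1)$--connected. Therefore the inclusion $F = S^0 \sm F \to S^V \sm F$ extends, cell by cell, to a $C$--map $X \to S^V \sm F$. Applying the Borel construction gives
$$ BC_+ \sm F \longrightarrow X_{hC} \longrightarrow BC^V \sm F,$$
where $BC^V$ is the Thom space of the bundle $EC \times_C V$. The composite is induced by the zero section, and the bundle has Euler class $e^N$. So the product of the Thom class with $x$ pulls back to an extension of $e^N \times x$. This proves (\ref{extends}).

The skeleta of $EC$ filter $X_{hC}$, and the quotients are wedges of suspensions of $X$. Thus $\widetilde E^*(X_{hC}) = 0$, and (\ref{extends}) shows that $e^N \times x = 0$.

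Finally, $BC \to BU(1)$ is the circle bundle of $L^{\otimes p^k}$, so there is an exact Gysin sequence
$$ \widetilde E^{*-2}(BU(1)_+ \sm F) \xrightarrow{\,[p^k](y)\,} \widetilde E^*(BU(1)_+ \sm F) \longrightarrow \widetilde E^*(BC_+ \sm F).$$
The classes in $\widetilde E^*(BU(1)_+ \sm F)$ are the homogeneous power series in $M[[y]]$. The series $[p^{k-1}](y)^Nx$ maps to $e^N \times x = 0$, so it is a multiple of $[p^k](y)$.
\end{proof}

\section{Proofs of the theorems} \label{proofs}

The conclusion of Proposition \ref{divisibility} cannot hold with $R$ in place of $M$.

\begin{lem} \label{series}
In $R[[y]]$, the series $[p^k](y)$ divides no power of $[p^{k-1}](y)$.
\end{lem}

\begin{proof}
Put $t = [p^{k-1}](y)$. By (\ref{p series}) with $j = n-1$,
$$ [p^k](y) = [p](t) = t^{p^{n-1}}h, \qquad \text{where } h \equiv v \bmod t.$$
The constant term of $h$ is $v$, so $h$ is not a unit. By (\ref{p series}) with $j=n$, the reduction of $[p^k](y)$ modulo $v$ has leading term $y^{p^{nk}}$, so $h$ is not a multiple of $v$.

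Suppose that $[p^k](y)$ divides $t^N$. Then $h$ divides $t^N$. Since $v$ is a multiple of $t$ modulo $h$, it follows that $h$ divides $v^N$. But $v$ is a prime element of the domain $R[[y]]$, because $R[[y]]/(v) = \F_p[[y]]$. Hence every divisor of $v^N$ is a unit or a multiple of $v$, and $h$ is neither.
\end{proof}

\begin{prop} \label{key}
For $X$ and $E$ as in Proposition \ref{divisibility}, every $BP^*$--linear map $\phi \colon \widetilde E^*(X^C) \to R$ is zero.
\end{prop}

\begin{proof}
Otherwise the image of $\phi$ is a nonzero ideal of $R$. After dividing $\phi$ by a generator of this ideal, we can find $x$ with $\phi(x) = 1$. Applying $\phi$ to the coefficients in Proposition \ref{divisibility} then contradicts Lemma \ref{series}.
\end{proof}

\subsection{Proof of Theorem \ref{main}} \label{main proof}

By \S\ref{reduction}, we may assume that $X$ is a finite based $C$--space with $\widetilde K(n)_*(X) = 0$. Let $E = v_n^{-1}BP$. Then $\widetilde E^*(X) = 0$ by Lemma \ref{detect}(a), so Proposition \ref{key} shows that $\widetilde E^*(X^C)$ has no nonzero $BP^*$--linear map to $R$. By Lemma \ref{detect}(b), $\widetilde K(n-1)_*(X^C) = 0$. \qed

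\subsection{Proof of Theorem \ref{fd}} \label{fd proof}

Here $n \geq 2$, and we put $m = n-1$. We need one more quoted result.

\begin{thm}[\cite{Bousfield}] \label{bousfield}
A $K(n)$--acyclic space is $K(j)$--acyclic for $1 \leq j \leq n$.
\end{thm}

We also need a version of Lemma \ref{detect}(b) for individual classes.

\begin{lem} \label{detect class}
Let $Y$ be a finite $p$--local spectrum, and let $\gamma \in BP_0(Y)$ have nonzero image in $K(m)_0(Y)$. Then some $BP_*$--linear map $v_n^{-1}BP_*(Y) \to R$ is nonzero on $\gamma$.
\end{lem}

\begin{proof}
The ideal $I_m$ is invariant and finitely generated, so Theorem \ref{landweber} applies to $BP_*(Y)/I_mBP_*(Y)$. Every filtration quotient $BP_*/I_j$ has $j \geq m$, and inverting $v_m$ kills those with $j>m$. Thus
$$ P = v_m^{-1}\bigl(BP_*(Y)/I_mBP_*(Y)\bigr) \quad \text{is free over} \quad B = \F_p[v_m^{\pm 1},v_{m+1},\dots],$$
on a finite homogeneous basis.

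The map $BP_*(Y) \to K(m)_*(Y)$ factors through $P \otimes_B K(m)_*$. So some coordinate $b \in B$ of $\gamma$ contains a power of $v_m$ as one of its monomials. Under the map $B \to R[v^{-1}]$, the monomials that survive are the $v_m^iv_n^l$, and these go to $v^i$. As $b$ is homogeneous, $i$ determines $l$. So there is no cancellation, and $b$ has nonzero image.

We now have a $BP_*$--linear map $BP_*(Y) \to R[v^{-1}]$ that is nonzero on $\gamma$. Its source is finitely generated, so after multiplication by a power of $v$ it lands in $R$. It then extends to $v_n^{-1}BP_*(Y)$.
\end{proof}

Now let $X$ be a finite dimensional based $C$--space with $\widetilde K(n)_*(X) = 0$, let $F = X^C$, and suppose that $\widetilde K(m)_*(F) \neq 0$. We will contradict Proposition \ref{key}. All maps below are stable.

We first map $F$ to a finite spectrum. Since $\widetilde K(m)^*(F)$ is dual to $\widetilde K(m)_*(F)$, some map $F \to \Sigma^d K(m)$ is nonzero in $K(m)$--homology. It lifts to the connective cover of $\Sigma^dK(m)$. Because $m \geq 1$, this cover has finite homotopy groups, and hence has a CW model with finite skeleta. As $F$ is finite dimensional, the lift factors through a skeleton $Z_0$. Let $Z$ be the cofiber of $p \colon Z_0 \to Z_0$. Then $Z$ is finite, $p$--local, and rationally trivial, and $Z_0 \to Z$ is injective in $K(m)$--homology. So the composite $f \colon F \to Z$ is nonzero in $K(m)$--homology. The same holds for its restriction $g \colon F_0 \to Z$ to some finite subcomplex $F_0 \subset F$.

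Let $E = v_n^{-1}BP \sm Z$. By Theorem \ref{bousfield} and the rational triviality of $Z$, the spectrum $X \sm Z^\vee$ is $K(j)$--acyclic for $0 \leq j \leq n$. By Theorem \ref{ravenel} it is acyclic for the ring spectrum $v_n^{-1}BP$, and so admits no nonzero maps to the suspensions of that spectrum. This says that $\widetilde E^*(X) = 0$.

Put $Y = Z \sm F_0^\vee$, and consider the restriction map
$$ \widetilde E^*(F) \longrightarrow \widetilde E^*(F_0) = v_n^{-1}BP_{-*}(Y).$$
It sends the class of $F \xrightarrow{f} Z \to E$ to the Hurewicz image $\gamma$ of $g \in \pi_0(Y)$. The image of $\gamma$ in $K(m)_0(Y)$ is the composite $F_0 \xrightarrow{g} Z \to K(m) \sm Z$. This composite determines $K(m)_*(g)$, so it is nonzero. Lemma \ref{detect class} now provides a nonzero $BP^*$--linear map $\widetilde E^*(F) \to R$, contrary to Proposition \ref{key}. \qed

\section{Further remarks} \label{remarks}

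\subsection{Comparison with other proofs}

The case $A = C_p$ of Theorem \ref{main} is due to Strickland and to Balmer and Sanders \cite{BS}, and rests on the work of Hovey and Sadofsky \cite{HS} on Tate spectra. The proof in \cite{six} determines the heights of geometric fixed points of Borel equivariant Morava $E$--theory, and the proof in \cite{Kuhn} uses Stapleton's transchromatic characters. Hausmann and Meier \cite{HM} interpret the theorem through invariant prime ideals of equivariant Lazard rings.

The closest earlier argument is that of \cite{BK}. We share with it the reduction to cyclic groups, the use of Borel cohomology, and the choice of Euler class. Its ingredients are:
\begin{enumerate}
\item two theorems of Hovey, comparing Morava $K$--theory with $E_n$ and with general Landweber exact theories;
\item the calculation of $E_n^*(BC_{p^k})$ and, by Weierstrass preparation, its freeness over $E_n^*$ and over $E_n^*(BC_p)$;
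\item the resulting K\"unneth isomorphism;
\item the localization theorem;
\item the theorem of \cite{HS} that $y^{-1}E_n^*(BC_p)$ is Landweber exact and $v_{n-1}$--periodic.
\end{enumerate}
Here (1) is replaced by the older Theorems \ref{ravenel} and \ref{landweber}. Some input of this kind is to be expected, since Theorem \ref{main} for trivial actions is already Ravenel's theorem. Items (2) and (3) disappear. Of (4), only the extension property (\ref{extends}) remains, and (5) gives way to Lemma \ref{series}, which treats all $k$ at once. These savings are possible because a divisibility relation survives every change of coefficients, flat or not. We can therefore pass to $R$ immediately, and never have to identify a new cohomology theory.

The individual devices have precedents. Extending a map over the cells with proper isotropy is the standard way to relate equivariant maps to maps of fixed point sets. Euler classes in complex cobordism were used to produce fixed points by tom Dieck \cite{tD}, and to prove Borsuk--Ulam theorems by Munkholm and Nakaoka \cite{MN}. The factorization of the $p$--series in Lemma \ref{series} also underlies the calculations in \cite{HS} and \cite[Prop.~3.2]{BK}. The ring $R$ is an ungraded form of the principal ideal domain in Ravenel's proof of \cite[Thm.~2.11]{Ravenel}, and the freeness argument in Lemma \ref{detect class} goes back to Johnson and Wilson \cite{JW}.

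\subsection{Non-abelian groups}

Suppose that a subgroup $Q$ of a finite $p$--group $P$ is joined to $P$ by a chain of $r$ normal inclusions with cyclic quotients. As in \cite{KL}, the cyclic case can be applied along the chain. It shows that if $X^Q$ is $K(n)$--acyclic, then $X^P$ is $K(n-r)$--acyclic. This holds for finite $X$ when $n \geq r$ and, by Theorem \ref{fd}, for finite dimensional $X$ when $n>r$. According to the recent preprints \cite{BHLM, OpenAI}, the shortest chain gives the best possible bound. So Proposition \ref{key} accounts for all the chromatic Smith theorems for finite $P$--spaces.

\subsection{Fixed points in finite dimensional complexes}

The second result of \cite{BK}, their Theorem 1.3, says that $X^A \neq \emptyset$ if $X$ is finite dimensional and $K(n)$--acyclic with $n \geq r$. This also follows from our arguments. For $n>r$ it is part of Theorem \ref{fd}. For $n = r \geq 1$, we apply Theorem \ref{fd} to all but one of the cyclic factors of $A$, which leaves the case $A = C_{p^k}$ and $n=1$.

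Let $E$ be the $p$--completion of the Johnson--Wilson spectrum $E(1)$, so that $E^* = \Z_p[v_1^{\pm 1}]$ and $E/p = K(1)$. Then $\widetilde E^*(SX) = 0$. If $X^A$ were empty, we would have $(SX)^A = S^0$. Proposition \ref{divisibility}, with $v_1$ set equal to $1$, would then make $[p^k](y)$ divide a power of $[p^{k-1}](y)$ in $\Z_p[[y]]$. The proof of Lemma \ref{series}, with $\Z_p$ in place of $R$, shows that it does not.

We have nothing to add on whether the bound $n \geq r$ in this fixed point theorem is sharp \cite[Question 4.2]{BK}.

\end{document}
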